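\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\vis}{Vis}
\DeclareMathOperator{\colvis}{ColVis}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{P}}

\title{Terrain Visibility Maps with a Single Deletion Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of finding the part of a terrain that is seen by at least one of $m$ viewpoints. Hurtado et al.\ proved that this takes $O(n+m\log m)$ time on a 1.5D terrain with $n$ vertices. We give a short proof of their theorem. Our algorithm keeps one list of viewpoints, and deletes a viewpoint when its predecessor sees at least as far down the vertical line through the next vertex. It needs no general position assumption and no data structure beyond a linked list and a binary heap. We also include a direct proof of their $O(m^2n^2)$ bound on the size of the map in 2.5D.
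\end{abstract}

\section{Introduction}

Given a landscape and some observers standing on it, a basic task is to separate the ground that somebody sees from the ground that nobody sees. The landscape is usually modeled as a \emph{1.5D terrain}, the graph of a continuous piecewise linear function of one variable, or as a \emph{2.5D terrain}, the graph of such a function over a planar triangulation.

For one observer in 1.5D, a visibility polygon algorithm solves the problem in linear time~\cite{js}. For several observers, Ben-Moshe et al.~\cite{bhkm} showed how to test whether two of them see each other. Hurtado et al.~\cite{h} introduced the systematic study of the \emph{visibility map} and of its colored and Voronoi refinements. Their algorithm for the visibility map in 1.5D, also presented in~\cite{lss}, runs in $O(n+m\log m)$ time. Keikha and Saumell~\cite{ks} later improved the construction of the Voronoi map. For the visibility map itself we know of no later algorithm that is simpler or faster.

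The algorithm of~\cite{h} is a sweep that follows the shadow rays of the viewpoints. It distinguishes a primary and a secondary viewpoint, treats edges and vertices in ten cases, and is interleaved with a Bentley--Ottmann sweep~\cite{bo} of the rays. A related sweep, with an ordered stack of shadow rays, was used by Lyu and \"Ung\"or~\cite{lu} to guard orthogonal terrains.

\paragraph{Problem Statement.}
Let $\T$ be a terrain with $n$ vertices, and let $\G$ be a set of $m$ of these vertices, called \emph{viewpoints}. Two points \emph{see} each other if no point of the segment joining them is strictly below $\T$. Thus a line of sight may touch the terrain or run along it. Running times refer to the real RAM.

\begin{definition}
The \emph{visibility map} $\vis(\T,\G)$ divides $\T$ into the points that are seen by some viewpoint and those that are seen by none. The \emph{colored visibility map} $\colvis(\T,\G)$ divides $\T$ into maximal connected regions on which the set of viewpoints that see a point is constant.
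\end{definition}

\paragraph{Results.}
Our main result is a self-contained proof that $\vis(\T,\G)$ can be built in $O(n+m\log m)$ time in 1.5D. This is Theorem~4 of~\cite{h} and Theorem~\ref{thm:main} below. Table~\ref{tbl} compares the two algorithms.

Two changes remove the case analysis. First, we compare viewpoints by the height of the lowest point they see on a vertical line. A ray that meets another ray and a ray that meets the terrain then trigger the same test. Second, we make this comparison only at vertices. The parts of an edge seen from the left are nested, so the order of events along the edge is irrelevant.

Several ideas are inherited from~\cite{h}: treating the two directions separately, discarding dominated viewpoints, queueing the crossings of neighboring rays, and keeping the one ray that changes often out of the queue. Our Lemma~\ref{lem:dom} is a form of the \emph{order claim} of Ben-Moshe, Katz and Mitchell~\cite{bkm}.

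\begin{table}[t]
\centering
\begin{tabular}{lll}
\toprule
 & Hurtado et al.~\cite{h} & This paper\\
\midrule
State & two ray sets, two special viewpoints, a flag & one list and its heap\\
Stops & vertices and two kinds of ray crossings & vertices\\
Updates & ten cases and the handling of crossings & three steps\\
Domination & two criteria & one criterion\\
\bottomrule
\end{tabular}
\caption{The two $O(n+m\log m)$-time sweeps for the visibility map in 1.5D.}
\label{tbl}
\end{table}

Section~\ref{sec:25} is an independent supplement on the size of the map in 2.5D. Hurtado et al.\ obtain the tight bound $O(m^2n^2)$ by reducing to two viewpoints and invoking a theorem of de Berg~\cite{db} on hidden surface removal. We keep their reduction and prove the two-viewpoint case directly. That case is de Berg's result, and we claim no priority for it. We do not revisit the algorithms of~\cite{h} for the other maps or for 2.5D terrains.

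\section{1.5D Terrains}

Let the vertices be $v_i=(x_i,y_i)$, with $x_1<\dots<x_n$, and write $x(z)$ for the abscissa of a point $z$. Let $e_i$ be the edge $v_iv_{i+1}$ without its left endpoint. A \emph{suffix} of $e_i$ is a connected subset that is empty or contains $v_{i+1}$. We regard non-vertical lines as linear functions of $x$.

A point of $\T$ is \emph{left-visible} if it is seen by a viewpoint strictly to its left. We compute the left-visible part of every edge, and obtain the rest of the map by symmetry.

\subsection{Horizons and Domination}

Let $p=v_j$ be a viewpoint and let $j\le i<n$. If $j<i$, the \emph{horizon} $\ell_p^i$ is the steepest of the lines $pv_{j+1},\dots,pv_i$, that is, the one of maximum slope. If $j=i$, it is the line containing $e_i$. In both cases the vertices $v_j,\dots,v_i$ are on or below $\ell_p^i$. Put
\[
 h_p^i=\max\{\ell_p^i(x_{i+1}),\,y_{i+1}\}.
\]

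\begin{observation}\label{obs}
For $p$ and $i$ as above, the following hold.
\begin{enumerate}
\item[(a)] A point $z$ on or above $\T$ with $x_i<x(z)\le x_{i+1}$ is seen by $p$ if and only if it is on or above $\ell_p^i$. In particular, on the line $x=x_{i+1}$, the viewpoint $p$ sees exactly the points of height at least $h_p^i$.
\item[(b)] The part of $e_i$ seen by $p$ is a suffix. It is empty if $h_p^i>y_{i+1}$.
\item[(c)] If $i+1<n$, then $\ell_p^{i+1}$ is the line through $p$ and $(x_{i+1},h_p^i)$. It equals $\ell_p^i$ if $h_p^i>y_{i+1}$.
\end{enumerate}
\end{observation}

\begin{proof}
Since $\T$ is linear between vertices, $p$ sees $z$ if and only if $v_{j+1},\dots,v_i$ are on or below $pz$. For $j<i$ this is the condition in (a), and for $j=i$ both conditions always hold. Part (b) follows from (a), because $v_i$ is on or below $\ell_p^i$. Part (c) is immediate from the definitions.
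\end{proof}

\begin{lemma}\label{lem:dom}
Let $p$ and $q$ be viewpoints with $x(p)<x(q)\le x_i$ and $h_p^i\le h_q^i$. Then $p$ sees every point of $\T$ to the right of $v_{i+1}$ that $q$ sees.
\end{lemma}

\begin{proof}
Let $q$ see such a point $w$, and let $z$ be the point of $qw$ with abscissa $x_{i+1}$. The height of $z$ is at least $h_q^i\ge h_p^i$, so $p$ sees $z$. Hence the terrain point $q$ is on or below $pz$, and the slope of $pz$ is at most that of $qz$, which is the slope of $zw$. Therefore the segment $pw$ is on or above the path $pzw$, and this path never goes below $\T$.
\end{proof}

\subsection{Computing the Visibility Map}

\paragraph{Description of the algorithm.}
We keep a list $L$ of viewpoints in left-to-right order, initially empty. Each member $p$ stores a line $\ell_p$. In iteration $i$ we write $h_p=\max\{\ell_p(x_{i+1}),y_{i+1}\}$, a number that is evaluated only when needed. To \emph{report} $p$ is to mark the part of $e_i$ on or above $\ell_p$.

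\medskip\noindent
For $i=1,\dots,n-1$:
\begin{enumerate}
\item If $v_i$ is a viewpoint, append it to $L$, with the line containing $e_i$.
\item While some member $q$ of $L$ and its predecessor $p$ satisfy $h_p\le h_q$, report $q$ and delete it.
\item If $L$ is not empty, report its last member $q$, and replace $\ell_q$ by the line through $q$ and $(x_{i+1},h_q)$.
\end{enumerate}
The deletions in Step~2 may be made in any order.

\paragraph{Correctness and running time.}
We first show that the right points are marked, and then explain how to find the pairs in Step~2.

\begin{lemma}\label{lem:correct}
Iteration $i$ marks exactly the left-visible part of $e_i$.
\end{lemma}

\begin{proof}
We prove by induction that after Step~1 of iteration $i$:
\begin{enumerate}
\item[(I)] every $p\in L$ stores $\ell_p=\ell_p^i$;
\item[(II)] every point of $\T$ to the right of $v_i$ that is seen by a viewpoint among $v_1,\dots,v_i$ is seen by a member of $L$.
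\end{enumerate}
Both statements are clear for $i=1$. Assume them for $i$.

When Step~2 ends, the numbers $h_p$ strictly decrease along $L$, and all of them are at least $y_{i+1}$. So every member but the last has $h_p>y_{i+1}$. By Observation~\ref{obs}, these members see nothing of $e_i$, and their horizons do not change. All other viewpoints that were in $L$ after Step~1 are reported, either on deletion or in Step~3. By (I) and (II), the marked set is the left-visible part of $e_i$.

Step~3 updates the only horizon that can change, so (I) holds for $i+1$. By Lemma~\ref{lem:dom}, no deletion changes the set of terrain points to the right of $v_{i+1}$ that are seen from $L$. The next Step~1 adds $v_{i+1}$ if it is a viewpoint, so (II) holds for $i+1$ as well.
\end{proof}

\begin{lemma}\label{lem:time}
The algorithm can be implemented in $O(n+m\log m)$ time.
\end{lemma}

\begin{proof}
Store $L$ as a doubly linked list. Call a pair $(p,q)$ of consecutive members \emph{inner} if $q$ is not last. The function $\ell_p-\ell_q$ is linear, and it is nonnegative at $x(q)$ because $q$ is on $\ell_q$ and on or below $\ell_p$. So we can compute in constant time a key $c(p,q)\in[x(q),\infty]$ such that, for $x>x(q)$,
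\[
 \ell_p(x)\le\ell_q(x)\quad\Longleftrightarrow\quad x\ge c(p,q).
\]
Keep the inner pairs in a binary heap under these keys, with pointers from $L$ into the heap. Only the last member ever changes its line, so a key stays valid as long as its pair is inner.

The condition of Step~2 can now be tested in constant time. If the minimum key is at most $x_{i+1}$, its pair satisfies $h_p\le h_q$. Otherwise we test the last pair of $L$ directly. If it does not qualify either, then no pair does. Indeed, the values $\ell_p(x_{i+1})$ then strictly decrease up to the second-to-last member, whose value exceeds $y_{i+1}$ because the last pair does not qualify. These values are therefore the numbers $h_p$.

A report takes constant time, since we only need to remember the longest suffix of $e_i$ marked so far. Each viewpoint is appended and deleted at most once, and each such change creates or destroys $O(1)$ inner pairs. Hence there are $O(m)$ heap updates, each costing $O(\log m)$, and all other work takes $O(n+m)=O(n)$ time.
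\end{proof}

A second run, on the mirror image of $\T$, finds the points seen by a viewpoint strictly to their right. The visible region consists of these points, the left-visible points, and the viewpoints themselves. Each run gives at most one interval per edge, so the map has size $O(n)$ and is assembled in one pass over the edges. This proves the theorem.

\begin{theorem}\label{thm:main}
For a 1.5D terrain $\T$ with $n$ vertices and a set $\G$ of $m$ viewpoints on its vertices, $\vis(\T,\G)$ can be computed in $O(n+m\log m)$ time.
\end{theorem}

\section{2.5D Terrains}\label{sec:25}

Here $\T$ is a triangulated terrain with $n$ vertices and $O(n)$ edges. When speaking of arrangements and convexity, we identify $\T$ with its projection on the $xy$-plane. For a viewpoint $p$, let $\Lambda_p$ consist of the $O(n)$ lines of this plane that contain an edge or join $p$ to another vertex. A \emph{piece} of a line arrangement is an open cell or open edge of it that lies in $\T$. Convex polygons may degenerate to segments or points, and their \emph{corners} are the vertices of their closures.

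\begin{lemma}\label{lem:convex}
Let $\Lambda\supseteq\Lambda_p$ be a set of $O(n)$ lines. In each piece of its arrangement, the points seen by $p$ form a convex polygon, possibly empty. These polygons have $O(n^2)$ corners in total.
\end{lemma}

\begin{proof}
Let $C$ be a piece that is not contained in a line through $p$. As $w$ moves in $C$, the projection of $pw$ meets no vertex other than $p$, and $w$ crosses no edge. So this projection always crosses the same edges. Then $p$ sees $w$ if and only if, for each such edge $e$, the point $w$ is on or above the plane $\pi_e$ through $p$ and $e$. Since $C$ lies in one triangle, these conditions are linear inequalities on $C$. If $C$ is contained in a line through $p$, the same holds with fixed lines through $p$ in place of the planes.

An edge piece contributes at most two corners, and a cell has at most two corners on each of its sides. This accounts for $O(n^2)$ corners. Any other corner $w$ is interior to a cell, and lies on two distinct lines $\pi_e\cap\tau$ and $\pi_f\cap\tau$, where $\tau$ is the plane of the triangle containing the cell. The line $pw=\pi_e\cap\pi_f$ is not contained in $\tau$, since otherwise these two lines would coincide. So the ray from $p$ through $w$ goes below $\T$ at $w$, and $w$ is the last point of this ray that $p$ sees. The pair $(e,f)$ determines the ray, and hence $w$. There are $O(n^2)$ such pairs.
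\end{proof}

Let $G_p$ be the subdivision obtained by cutting each piece of $\Lambda_p$ along the boundary of the polygon seen by $p$. By Lemma~\ref{lem:convex} it has $O(n^2)$ vertices.

For two viewpoints $p$ and $q$, apply the lemma to each of them with $\Lambda=\Lambda_p\cup\Lambda_q$. A crossing between an edge of $G_p$ and an edge of $G_q$ that lies on a line of $\Lambda$ is a vertex of the arrangement or one of the $O(n^2)$ corners. Any other crossing lies inside a cell, on the boundaries of the two convex polygons seen there by $p$ and $q$. Each side of the first polygon crosses the boundary of the second at most twice. Hence $G_p$ and $G_q$ cross $O(n^2)$ times.

It follows that the overlay of all $m$ subdivisions $G_p$ is a plane straight-line graph with $O(m^2n^2)$ vertices. On each of its open edges and faces, the set of viewpoints that see a point is constant. Both maps arise from this overlay by merging, which gives the following bound.

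\begin{theorem}
For a 2.5D terrain $\T$ with $n$ vertices and a set $\G$ of $m$ viewpoints on its vertices, $\vis(\T,\G)$ and $\colvis(\T,\G)$ have complexity $O(m^2n^2)$.
\end{theorem}

\section{Final Remarks}

Since collinear vertices are allowed, Theorem~\ref{thm:main} extends to viewpoints anywhere on the terrain: sort them and insert them as vertices, in $O(n+m\log m)$ time.

For viewpoints on vertices, the heap is the only superlinear cost. If $x_i=i$ for all $i$, as in a sampled elevation profile, and rounding takes constant time, the heap can be replaced by an array of doubly linked lists. A pair that becomes inner in iteration $i$ with key $c\le n$ goes into list $\max\{\lceil c\rceil,i+1\}$, and iteration $i$ inspects only list $i+1$. The running time is then $O(n)$. We leave open whether linear time is possible for arbitrary abscissae.

\end{document}
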